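\documentclass{amsart}

\usepackage[vmargin=3cm, hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{defi}[Thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tor}{Tor}

\title[Non-formality of the surface operad]{Non-formality of the operad of Riemann surfaces and Massey products of the bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We prove that the formality of the framed little 2-discs operad, which
  is the genus zero part of the operad of Riemann surfaces, extends to no
  positive genus. In genus $g$, the Massey product of the class of a point
  with $N$ copies of the Gerstenhaber bracket vanishes for $N\leq g$, and
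  for $N=g+1$ it is defined and does not vanish. The surface operad and
  the handlebody operad therefore have non-trivial Massey products of
  every order. The idea is that a trivialization of this product would
  make certain products of diagonal classes linearly independent. The
  method works in all dimensions, and it shows that no closed oriented
  manifold of dimension at least two defines a formal module over the
  framed little discs.
\end{abstract}

\maketitle

\section{Introduction}

Let $D_n$ be the \emph{little $n$-discs operad}, $n\geq2$, and let $fD_n$
be the \emph{framed little $n$-discs operad}, in which the discs may also
be rotated. The space $D_n(2)$ is homotopy equivalent to $S^{n-1}$, and its
fundamental class $\beta$ is called the \emph{bracket}. Chains and
(co)homology have rational coefficients unless stated otherwise.

The operad $fD_2$ is the first piece of a much larger one. Let $\M_g(j)$ be
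Segal's moduli space of connected Riemann surfaces of genus $g$ with $j$
incoming and one outgoing parametrized boundary circles. It is a
classifying space for the mapping class group $\Gamma_{g,j+1}$. Sewing
makes $\M=\coprod_g\M_g$ into the \emph{surface operad}. There is an
equivalence $fD_2\simeq\M_0$, and so each $\M_g$ is a right module over
$fD_2$ and over $D_2$. Using handlebodies with marked discs in their
boundary instead of surfaces, one obtains the \emph{handlebody operad},
which Giansiracusa \cite{Gi} described in terms of the derived modular
envelope of $fD_2$.

An operad is \emph{formal} if a zigzag of quasi-isomorphisms joins its
chains to its homology. We call a module formal if the same holds for the
pair consisting of the operad and the module. Building on the formality of
$D_2$, due to Tamarkin \cite{Ta} and Kontsevich \cite{Ko},
Giansiracusa--Salvatore \cite{GS} and \v Severa \cite{Se} proved the
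following.

\begin{Thm}\label{genus-zero}
  The operad $fD_2\simeq \M_0$ is formal in characteristic zero.
\end{Thm}

One can try to extend this theorem by raising the dimension or by raising
the genus. In the first direction, Khoroshkin and Willwacher \cite{KW}
showed that $fD_n$ is formal over $\R$ for even $n$, and that its chain
operad is not formal for odd $n\geq3$ (see also \cite{Mo}). In the second
direction, the modular operad of Deligne--Mumford spaces is formal in all
genera \cite{GNPR}, and Ward \cite{Wa} has proposed the study of the higher
operations on the homology of surfaces with parametrized boundary. Our
first result is:

\begin{Thm}\label{main}
  For every $g\geq1$, the module $\M_g$ is formal neither over $fD_2$ nor
  over $D_2$. The surface operad and the handlebody operad are not formal.
\end{Thm}

The proof uses no symmetric group actions on these operads. So they are not
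formal even as non-symmetric operads, and in particular not as cyclic or
modular operads. Over $fD_2$ and for $g\geq2$ there is also an elementary
obstruction, the Euler class of the circle action (compare Lemma
\ref{free}). That obstruction is absent in genus one and says nothing about
$D_2$. The one found here involves the bracket alone, and we can determine
its order exactly.

To state this, let $E\to B$ be a smooth bundle of connected oriented
$n$-manifolds over a connected CW complex. Let $F_E(j)$ be the space of
orientation preserving embeddings of $j$ disjoint closed discs into the
interior of a fibre. These spaces are connected and form a right
$fD_n$-module. We write $p\in H_0(F_E(N))$ for the class of a point. In
Section \ref{massey} we define a Massey product
\[
\langle p;\beta^N\rangle\subset H_{nN-1}(F_E(2N)),
\]
in which one bracket is inserted into each of the $N$ inputs of $p$. For
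$n=2k$, let $W_{g,1}$ be the connected sum of $g$ copies of $S^k\times S^k$
with an open disc removed.

\begin{Thm}\label{order}
  Let $n=2k$ and $g\geq 1$. Let $E\to B$ have fibre $W_{g,1}$ and admit a
  section with values in the boundary. Put $r=g$ if $k$ is odd and $r=2g$
  if $k$ is even. Then $\langle p;\beta^N\rangle$ contains zero for
  $N\leq r$, while $\langle p;\beta^{r+1}\rangle$ is non-empty and does
  not contain zero.
\end{Thm}

For surfaces this is a non-trivial product of $g+2$ classes, with values in
$H_{2g+1}(\Gamma_{g,2g+3})$. It measures how far a fixed genus is from the
stable situation, where the little 2-discs structure becomes an infinite
loop structure by Tillmann's theorem \cite{Ti}.

Taking $B$ to be a point, we obtain a module $F_M$ for every connected
oriented manifold $M$. Real models for such modules were constructed in
\cite{CW, Id}. It has long been known that configuration spaces of surfaces
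can fail to be formal as spaces \cite{Be}. That is a statement about cup
products, which play no part in the formality considered here.

\begin{Thm}\label{manifolds}
  Let $M$ be a connected oriented manifold of dimension $n\geq2$, without
  boundary and with finite dimensional homology. If $F_M$ is formal over
  $fD_n$, then the rational Pontryagin and Euler classes of $M$ vanish, and
  so does the intersection pairing $H_i(M)\otimes H_{n-i}(M)\to\Q$ for
  $0<i<n$. If $M$ is closed, then $F_M$ is not formal over $fD_n$.
\end{Thm}

All of these results concern operadic compositions. They do not decide
whether the individual moduli spaces of closed curves are formal as spaces.

\subsection{Outline of the proof}

The bracket is the sphere linking the diagonal in a space of pairs of
points. If $\langle p;\beta^N\rangle$ contains zero, then by filling these
spheres with balls we obtain a cycle of $2N$-tuples of points. Along this
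cycle the points collide only in $N$ prescribed pairs, and all $N$
collisions occur together exactly once, counted with signs. It follows that
the products of diagonal classes, indexed by the ways of matching $2N$
points in pairs, are linearly independent.

On a surface of genus $g$ these products satisfy a Pfaffian relation as
soon as $N>g$. This relation comes from the invariant theory of the
symplectic group, and it is a familiar source of tautological relations
\cite{Mor, PTY}. For a general manifold a count of dimensions takes its
place.

To show that the product is defined for $N=r+1$, we pass by duality to
compactly supported cohomology. As in the work of Getzler \cite{Ge} and
Petersen \cite{Pe}, this can be computed from a commutative model of the
manifold, and in that model a defining system can be written down.

\section{Massey products of the bracket}\label{massey}

Let $O$ be a DG-operad, $P$ a right $O$-module, and $b\in O(2)$ a cycle of
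degree $n-1$ with homology class $\beta$. Fix $N\geq1$ and put
$[N]=\{1,\dots,N\}$. For $I\subset[N]$ let $P_I=P(N+|I|)$. We label the
inputs of $P_I$ by the sequence $1,\dots,N$ in which each $i\in I$ has been
replaced by two labels $i',i''$. For $i\notin I$ there is then a
composition $\circ_i:P_I\otimes O(2)\to P_{I\cup\{i\}}$.

To keep track of signs, take graded commuting symbols
$\theta_1,\dots,\theta_N$ of degree $-n$ with $\theta_i^2=0$, write
$\theta_I$ for the ordered product over $i\in I$, and set
\[
K=\bigoplus_{I\subset[N]}P_I\,\theta_I .
\]
For $u\in O(2)$ define right multiplication by $u\theta_i$ as
\[
(y\,\theta_I)\cdot(u\theta_i)=(-1)^{n|I||u|}(y\circ_i u)\,\theta_I\theta_i
\]
if $i\notin I$, and as zero if $i\in I$. Compositions into different inputs
graded commute, so these multiplications graded commute too. Since
$b\theta_i$ is a cycle of degree $-1$, the formula
\[
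Dx=dx-(-1)^{|x|}\sum_i x\cdot(b\theta_i)
\]
defines a differential on $K$. The summands with $|I|\geq N-s$ span a
subcomplex $K^s$. We have
\[
K^0=P(2N)\,\theta_{[N]},\qquad K^N=K,\qquad K/K^{N-1}=P(N).
\]

\begin{defi}
  Let $x\in H_0(P(N))$. The set
  $\langle x;\beta^N\rangle\subset H_{nN-1}(P(2N))$ consists of the images
  of all lifts of $x$ to $H_0(K/K^0)$ under the connecting map
  $H_0(K/K^0)\to H_{-1}(K^0)$.
\end{defi}

Thus the product is non-empty if and only if $x$ lifts to $H_0(K/K^0)$, and
it contains zero if and only if $x$ lifts to $H_0(K)$. If it is non-empty
and $N\geq2$, then the summands with $|I|=1$ show that $x\circ_i\beta=0$
for all $i$.

\begin{prop}\label{invariance}
  The product $\langle x;\beta^N\rangle$ has the following properties:
  \begin{enumerate}
  \item it does not depend on the cycle $b$ representing $\beta$;
  \item a morphism of pairs $(O,P)\to(O',P')$ maps it into the product of
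    the images of $x$ and $\beta$, and does so bijectively if it is a
    quasi-isomorphism;
  \item if $(O,P)$ is formal and $x\circ_i\beta=0$ for all $i$, then it
    contains zero.
  \end{enumerate}
\end{prop}

\begin{proof}
  For $u\in O(2)$ of degree $n$, right multiplication by
  $\prod_i(1+u\theta_i)$ is an isomorphism from the complex defined by $b$
  to the one defined by $b+du$. It preserves the filtration and is the
  identity on the associated graded. This gives (1).

  A morphism of pairs induces a filtered map of the complexes $K$. If the
  morphism is a quasi-isomorphism, then so is the map on each
  $K^s/K^{s-1}$, and hence on $K/K^0$ and on $K$. This gives (2).

  A zigzag of quasi-isomorphisms induces an isomorphism of homology pairs,
  which preserves the relations $x\circ_i\beta=0$. So for (3) we may assume
  that $O$ and $P$ have zero differential. Then $x\in P_\emptyset$ is
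  itself a cycle of $K$.
\end{proof}

\section{Compatibility of the Massey products with the diagonal classes}

Now take $O=C_*(D_n)$ and $P=C_*(F_E)$, with compositions defined by the
Eilenberg--Zilber product. The complex $K$ does not change if $D_n$ is
replaced by a larger operad acting on $F_E$, such as $fD_n$. In this
section we replace the fibres of $E$ by their interiors, and $E^j$ denotes
the $j$-fold fibre product over $B$.

Label the coordinates of $E^{2N}$ by $1',1'',\dots,N',N''$, and let $\mu$
be the matching of these labels with pairs $\{i',i''\}$. Let
$X\subset E^{2N}$ be the open set on which two coordinates are distinct
whenever their labels do not form a pair of $\mu$. It is the disjoint union
of the strata
\[
X_I=\{x\in X \mid x_{i'}\neq x_{i''}\text{ if and only if } i\in I\},
\]
and $X_I$ is the fibrewise configuration space of $N+|I|$ points. Let $X^s$
be the open union of the $X_I$ with $|I|\geq N-s$. The strata with
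$|I|=N-s$ are closed in $X^s$ and have oriented normal bundles of rank
$ns$. This gives a Thom isomorphism
\begin{equation}\label{thom}
H_*(X^s,X^{s-1})\cong\bigoplus_{|I|=N-s}H_{*-ns}(X_I).
\end{equation}

\begin{lem}\label{comparison}
  There is a chain map $\Phi:K\to C_{*+nN}(X)$ sending $K^s$ into
  $C_*(X^s)$ for all $s$. On the homology of the summand $P_I\theta_I$ of
  $K^s/K^{s-1}$, its composite with \eqref{thom} is, up to sign, induced by
  the map $F_E(N+|I|)\to X_I$ which records the centres of the discs.
\end{lem}

\begin{proof}
  Let $Y$ be the space of ordered pairs of points in the closed unit disc,
  and $Y'\subset Y$ the subspace of distinct pairs. Taking centres gives a
  homotopy equivalence $z:D_n(2)\to Y'$. As $Y$ is contractible, there is a
  chain $e\in C_n(Y)$ with $de=z_*b$, and it represents a generator of
  $H_n(Y,Y')$. Define
  \[
  \varphi_I:F_E(N+|I|)\times Y^{[N]\setminus I}\longrightarrow X^{N-|I|}
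  \]
  as follows. For $i\in I$, the coordinates $i',i''$ are the centres of the
  discs $i',i''$. For $i\notin I$, they are the images of the $i$-th pair
  of points under the $i$-th embedding. For $i\notin I$ and
  $\gamma\in D_n(2)$ we have
  \begin{equation}\label{face}
    \varphi_{I\cup\{i\}}(f\circ_i\gamma,\,y)=\varphi_I(f,\,(z(\gamma),y)),
  \end{equation}
  with $z(\gamma)$ placed in the $i$-th factor.

  For $x\in P_I\theta_I$, expand $x\cdot\prod_i(1-e\theta_i)$, where
  multiplication by $e\theta_i$ means the cross product with $e$ in the
  $i$-th factor $Y$. Let $\Phi(x)$ be the image under $\varphi_I$ of the
  coefficient of $\theta_{[N]}$. The boundary of the expanded expression is
  \[
  \Big(dx-(-1)^{|x|}\sum_i x\cdot(z_*b\,\theta_i)\Big)\cdot\prod_j(1-e\theta_j),
  \]
  and so \eqref{face} gives $d\Phi(x)=\Phi(Dx)$. The filtrations are
  respected by construction.

  Let $|I|=N-s$. For a cycle $y\in P_I$ we have
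  $\Phi(y\theta_I)=\pm(\varphi_I)_*(y\times e\times\dots\times e)$. The
  preimage of $X^s\setminus X^{s-1}$ under $\varphi_I$ is the set where all
  $s$ pairs lie on the diagonal of $Y$. This set deformation retracts onto
  $F_E(N+|I|)$ by moving each pair to $(0,0)$, and there $\varphi_I$ is the
  centre map to $X_I$. The embeddings preserve orientation, so $\varphi_I$
  induces an orientation preserving isomorphism of normal bundles. The last
  claim now follows from the naturality of the Thom isomorphism.
\end{proof}

Let $\delta\in H^n(E^2)$ be the \emph{diagonal class}, that is, the image
of the Thom class of the fibrewise diagonal. For a matching $\nu$ of the
$2N$ labels into pairs, let $\delta_\nu\in H^{nN}(E^{2N})$ be the product
of the pullbacks of $\delta$ to the pairs of $\nu$. It is well defined for
even $n$, and well defined up to sign for odd $n$.

\begin{prop}\label{independent}
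  If $\langle p;\beta^N\rangle$ contains zero, then the classes
  $\delta_\nu\in H^{nN}(E^{2N})$ are linearly independent.
\end{prop}

\begin{proof}
  Lift $p$ to $H_0(K)$ and apply $\Phi$ to obtain $c\in H_{nN}(X)$. If
  $\nu\neq\mu$, then $\nu$ contains a pair whose diagonal is disjoint from
  $X$, and so $\langle\delta_\nu,c\rangle=0$. The restriction of
  $\delta_\mu$ to $X$ is, up to sign, the image of the Thom class of
  $X_\emptyset$ in $H^{nN}(X,X^{N-1})$. Hence
  $\langle\delta_\mu,c\rangle=\pm1$ by Lemma \ref{comparison} with
  $I=\emptyset$.

  It follows that $\delta_\mu$ has coefficient zero in every linear
  relation among the $\delta_\nu$. Permutations of the coordinates act
  transitively on the matchings and permute the $\delta_\nu$ up to sign, so
  all the coefficients are zero.
\end{proof}

In the other direction, we can construct lifts of $p$ from tensors in
compactly supported cohomology.

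\begin{prop}\label{existence}
  Let $n=2k$, let $M$ be the interior of $W_{g,1}$, and let $r$ be as in
  Theorem \ref{order}. In the module $F_M$, the product
  $\langle p;\beta^N\rangle$ contains zero for $N\leq r$ and is non-empty
  for $N=r+1$.
\end{prop}

\begin{proof}
  We first turn the claim into one about compactly supported cohomology.
  Being open and parallelizable, $M$ has an orientation preserving
  immersion into $\R^n$. Let $F'\subset F_M$ consist of the embeddings
  whose composite with this immersion is a dilation followed by a
  translation on each disc. This is a $D_n$-submodule, and its centre maps
  to the configuration spaces of $M$ are weak equivalences. By Proposition
  \ref{invariance}(2) it is enough to prove the claim for $F'$, and we may
  extend scalars to $\R$.

  For $F'$, Lemma \ref{comparison} shows that $\Phi$ is a quasi-isomorphism
  on each graded piece of the filtration. Put $Z=X$ if $N\leq r$, and
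  $Z=X\setminus X^0$ if $N=r+1$. We must therefore show that
  \[
  H_{nN}(X,X\setminus Z)\longrightarrow H_{nN}(X,X\setminus X_\emptyset)\cong\R
  \]
  is non-zero. By duality in the oriented $2nN$-manifold $X$, this map is
  the restriction
  \begin{equation}\label{restriction}
    H_c^{nN}(Z)\longrightarrow H_c^{nN}(X_\emptyset).
  \end{equation}

  Next we give a model for the source. For a partition $\pi$ of the $2N$
  labels, let $M_\pi\subset M^{2N}$ be the closed set on which coordinates
  in the same block agree. Order the partitions by coarsening. Let
  $\mathcal P$ be the set of all partitions if $N\leq r$, and of all except
  the discrete one if $N=r+1$. Let $\mathcal Q\subset\mathcal P$ consist of
  those which do not refine $\mu$. Both sets are closed under coarsening,
  and
  \[
  Z=\bigcup_{\pi\in\mathcal P}M_\pi\ \setminus\ \bigcup_{\pi\in\mathcal Q}M_\pi .
  \]
  By Mayer--Vietoris for these finite closed covers, $H_c^*(Z)$ is the
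  cohomology of the homotopy fibre of
  \begin{equation}\label{limits}
  \holim_{\pi\in\mathcal P}\Omega_c^*(M_\pi)\longrightarrow
  \holim_{\pi\in\mathcal Q}\Omega_c^*(M_\pi).
  \end{equation}
  The cross product $\Omega_c^*(M)^{\otimes\pi}\to\Omega^*_c(M_\pi)$, with
  one tensor factor for each block, is a quasi-isomorphism of diagrams when
  merging blocks acts on the source by multiplication. The one-point
  compactification of $M$ is a connected sum of products of spheres, which
  is a formal space. So the non-unital commutative DG-algebra
  $\Omega_c^*(M)$ is quasi-isomorphic to $A=H_c^*(M)$, and we may replace
  the diagram in \eqref{limits} by $\pi\mapsto A^{\otimes\pi}$.

  A family of elements $c_\pi\in A^{\otimes\pi}$, $\pi\in\mathcal P$, of
  degree $nN$ which is compatible with merging and vanishes on $\mathcal Q$
  now defines a class in $H_c^{nN}(Z)$. Its image under
  \eqref{restriction}, followed by extension by zero from $X_\emptyset$ to
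  $M_\mu$, is $c_\mu$. It remains to find such a family with $c_\mu\neq0$.

  Let $\omega$ generate $A^n$. There are classes $u_h,v_h\in A^k$,
  $1\leq h\leq r$, such that $u_hv_h=\omega$ and any two of them with
  different indices have product zero. For odd $k$ take a symplectic basis.
  For even $k$ take an orthogonal basis $u_h$ with $u_h^2=\pm\omega$, and
  put $v_h=\pm u_h$. A partition in $\mathcal P\setminus\mathcal Q$ is
  determined by the set $I\subset[N]$ of pairs that it separates, and
  $|I|\leq r$ by the choice of $\mathcal P$. For an injection
  $\alpha:I\to\{1,\dots,r\}$ put
  \[
  t_\alpha=t_1\otimes\dots\otimes t_N,\qquad
  t_i=\begin{cases}u_{\alpha(i)}\otimes v_{\alpha(i)}& i\in I,\\
    \omega & i\notin I,\end{cases}
  \]
  and let $c_I$ be the average of the $t_\alpha$ over all injections.

  Merging $i'$ with $i''$ sends $t_\alpha$ to the tensor of the restriction
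  of $\alpha$ to $I\setminus\{i\}$. Every injection of $I\setminus\{i\}$
  has the same number of extensions to $I$, so $c_I$ is sent to
  $c_{I\setminus\{i\}}$. Merging any other two blocks multiplies either two
  classes with different indices, or $\omega$ and a class of positive
  degree, and so gives zero. The $c_I$, extended by zero on $\mathcal Q$,
  are thus a compatible family, and
  $c_\mu=c_\emptyset=\omega^{\otimes N}\neq0$.
\end{proof}

\section{From relations among diagonals to non-formality}

By Proposition \ref{independent}, any relation among the $\delta_\nu$
prevents the Massey product from vanishing. For $W_{g,1}$ the relations of
classical invariant theory hold on the total space of a bundle, and not
only on its fibre.

\begin{lem}\label{relation}
  Let $E\to B$ and $r$ be as in Theorem \ref{order}. For $N>r$ the classes
  $\delta_\nu\in H^{nN}(E^{2N})$ are linearly dependent.
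\end{lem}

\begin{proof}
  We put back the boundaries of the fibres, which changes no homotopy
  types, and regard $B$ as a subspace of $E$ by means of the section. Using
  a fibrewise collar we can push the section into the interior, and push
  all of $E$ in further so that it misses the section. Hence $\delta$
  restricts to zero on $B\times_BE$ and on $E\times_BB$. These subspaces
  meet in $B$, which is a retract of each, so $\delta$ vanishes on their
  union by Mayer--Vietoris. It therefore lifts to the cohomology of the
  fibrewise product of pairs $(E,B)^2$. Taking products gives lifts
  \[
  \bar\delta_\nu\in H^{nN}\big((E,B)^{2N}\big).
  \]

  Let $V=H^k(W_{g,1})$, which has dimension $2g$. The cohomology of the
  fibre pair $(W_{g,1},*)^{2N}$ is $V^{\otimes2N}$, concentrated in degree
  $nN$. By the Serre spectral sequence, $H^{nN}((E,B)^{2N})$ injects into
  $V^{\otimes 2N}=H^{nN}(W_{g,1}^{2N})$. So it suffices to find a relation
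  among the $\delta_\nu$ on the fibre.

  If $k$ is odd, the class $\sum_\nu\delta_\nu$ is invariant under all
  permutations of the coordinates. As $V$ lies in odd degree, it is an
  alternating tensor in $2N>2g$ factors, and hence zero.

  If $k$ is even, let $\nu(\sigma)$ be the matching with pairs
  $\{i',\sigma(i)''\}$, for $\sigma$ a permutation of $[N]$. The tensor
  $\sum_\sigma\mathrm{sgn}(\sigma)\,\delta_{\nu(\sigma)}$ is alternating in
  the $N>2g$ factors $1',\dots,N'$, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
  The inclusion of a fibre gives a map of modules $F_{W_{g,1}}\to F_E$. By
  Propositions \ref{existence} and \ref{invariance}(2), the product
  contains zero for $N\leq r$ and is non-empty for $N=r+1$. In the latter
  case it does not contain zero, by Proposition \ref{independent} and Lemma
  \ref{relation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
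  Sewing standard discs into the incoming boundary circles identifies a
  point of $\M_g(j)$ with a surface in $\M_g(0)$ together with $j$
  holomorphically embedded discs. Holomorphic and smooth embeddings of
  discs both form spaces equivalent to the framed configuration spaces. So
  $\M_g$ is equivalent as an $fD_2$-module to $F_E$, where $E$ is the
  universal surface bundle over $B\Gamma_{g,1}$. Its boundary is
  trivialized, and Theorem \ref{order} applies with $k=1$ and $r=g$.

  For $N=g+1\geq2$ the product $\langle p;\beta^N\rangle$ is non-empty, so
  $p\circ_i\beta=0$ for all $i$, and it does not contain zero. By
  Proposition \ref{invariance}(3), $\M_g$ is not formal over $D_2$ or over
  $fD_2$.

  If the operad $\M$ were formal, it would be formal as a module over
  itself. Since $b$ has genus zero, the complex $K$ of this module is the
  direct sum of those of the $\M_g$. The same product thus gives a
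  contradiction. For the handlebody operad, use the pullback of $E$ to the
  classifying space of the diffeomorphisms of a genus $g$ handlebody fixing
  one disc in its boundary.
\end{proof}

We turn to a single manifold $M$ as in Theorem \ref{manifolds}, with
oriented frame bundle $\Fr(M)$. Write $M'$ for $M$ with one point removed.

\begin{prop}\label{count}
  If the diagonal class of $M'$ has non-zero pullback to
  $\Fr(M')\times\Fr(M')$, then $F_M$ is formal neither over $D_n$ nor over
  $fD_n$.
\end{prop}

\begin{proof}
  The preimage $L$ of the diagonal in $\Fr(M')^2$ is connected, and its
  complement is equivalent to $F_{M'}(2)$. In the Gysin sequence
  \[
  H_n(\Fr(M')^2)\longrightarrow H_0(L)\longrightarrow H_{n-1}(F_{M'}(2))
  \]
  the first map is evaluation of the diagonal class, so it is onto. The
  second sends a point to the linking sphere, which is $\pm p\circ_1\beta$.
  Hence $p\circ_1\beta$ bounds a chain in $F_{M'}(2)$. The discs occurring
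  in this chain stay in a compact subset of $M'$, so we can add any number
  of fixed discs near the removed point. This shows that $p\circ_i\beta=0$
  in $F_M$ for every $N$ and $i$.

  If $F_M$ were formal, Propositions \ref{invariance}(3) and
  \ref{independent} would give
  \[
  1\cdot3\cdots(2N-1)\leq\dim H^*(M^{2N})=(\dim H^*(M))^{2N}
  \]
  for all $N$, which is false for large $N$.
\end{proof}

The rotations enter through the following observation.

\begin{lem}\label{free}
  If $F_M$ is formal over $fD_n$, then $H_*(\Fr(M))\to H_*(M)$ is
  surjective.
\end{lem}

\begin{proof}
  After truncating, we may assume that the zigzag of quasi-isomorphisms is
  non-negatively graded. In arity one it is a zigzag of DG-algebras and
  modules, and each algebra is augmented by the projection onto $H_0=\Q$.
  Put $\Lambda=H_*(SO(n))$ and $H=H_*(\Fr(M))$. The homotopy orbits of
  $fD_n(1)\simeq SO(n)$ on $F_M(1)\simeq\Fr(M)$ are equivalent to $M$, so
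  \[
  H_*(M)\cong\Tor^\Lambda(H,\Q),
  \]
  and the map in the statement corresponds to the natural map from $H$ to
  $\Tor_0$.

  As $H_*(M)$ is finite dimensional, the minimal free resolution of $H$ has
  finite length. If this length were positive, its last map would be an
  injection of non-zero free modules with entries in the augmentation
  ideal. That is impossible, because such a map kills the multiples of the
  top class of $\Lambda$. So $H$ is free, only $\Tor_0$ is non-zero, and
  the map is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
  Suppose that $F_M$ is formal over $fD_n$. By Lemma \ref{free}, $H^*(M)$
  injects into $H^*(\Fr(M))$. The tangent bundle becomes trivial on
  $\Fr(M)$, so its Pontryagin and Euler classes vanish.

  Suppose that $x\in H_i(M)$ and $y\in H_{n-i}(M)$, with $0<i<n$, have
  non-zero intersection number. They lift to $\Fr(M)$, and then to
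  $\Fr(M')$, whose complement has codimension $n$. The diagonal class is
  non-zero on the product of these lifts, contradicting Proposition
  \ref{count}.

  Finally let $M$ be closed. By Poincar\'e duality and what we have just
  shown, $M$ is a rational homology sphere. For even $n$ it then has Euler
  characteristic $2$, although its Euler class vanishes. For odd $n$ the
  chain operad of $fD_n$ is itself not formal \cite{KW}. In both cases we
  have a contradiction.
\end{proof}

\end{document}
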